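# Kaluza-Klein models with spherical compactification: localized sources and agreement with General Relativity beyond the weak-field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the classical gravitational tests for Kaluza-Klein models whose curved internal space is supported by a cosmological constant and a perfect fluid. The fluid has the vacuum equation of state in the external space and a parameter $\omega$ in the internal one. For general $\omega$, agreement with General Relativity has been shown only to first order and for masses smeared over the internal space. Other masses have been claimed to contradict the field equations. We obtain the linear field of an arbitrary mass distribution for any curved Einstein internal space, which disproves this claim. We also find that the accepted stabilization condition is insufficient: no value of $\omega$ stabilizes a sphere of dimension six or more. For the two-sphere of radius $a$ and every $\omega>0$, we then treat the full nonlinear equations, assuming axial and reflection symmetry on the sphere. Every stationary solution that approaches the background is a four-dimensional vacuum field times the round sphere, up to terms $O(e^{-mr})$ with any $m<\sqrt{\min(\omega,2)}/a$. In the static spherical case this field is Schwarzschild, so $\beta=\gamma=1$ and all higher post-Newtonian coefficients take their Einstein values. Finally, we construct exact static stars with ordinary positive pressure that are localized at a point of the sphere.

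## I. Introduction

A theory with extra dimensions has to reproduce the Solar system tests of gravity. The deflection of light and the time delay measure the parameterized post-Newtonian (PPN) parameter $\gamma$, which equals 1 to a few parts in $10^5$ [2]. The perihelion shift also involves the parameter $\beta$, and so probes the nonlinearity of the field equations.

Point masses in models with an unstabilized internal torus fail these tests [3]. Chopovsky, Eingorn and Zhuk [1] showed that a stabilized two-sphere repairs $\gamma$. Their background fluid has a parameter $\omega_1$, which we call $\omega$. For $\omega>0$, a mass smeared over the sphere has the Newtonian potential plus one Yukawa term of range $a/\sqrt\omega$. The calculation was extended to higher spheres [4], and to $f(R)$ gravity and nonlinear equations of state [5]. The product of the Schwarzschild metric and the sphere is an exact solution, generated by a smeared source with tension [6]. In [7] it was argued that, for any Einstein internal space, the field equations force the source to be smeared.

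More is known for a Maxwell or Freund-Rubin flux, that is, for $\omega=1$. The free spectrum was computed in [8,9], including the inhomogeneous instability of higher spheres. Yukawa terms from the graviton tower were considered in [10]. Four-dimensional gravity on a ring-shaped brane was recovered at linear order and in a gradient expansion [11]. These works do not cover general $\omega$, and they do not control the remainder in the nonlinear equations.

Two questions therefore remain. Can a mass be localized in the internal space? Does agreement with General Relativity persist in the exact theory? We answer both affirmatively.

Section II solves the linear problem and gives the corrected stability condition (Theorem 1). Section III determines the far field of exact solutions (Theorem 2). Section IV constructs exact localized stars (Theorem 3), and Section V discusses the results. The appendixes contain the linearized equations, the main elliptic estimate and the Newtonian stellar model.

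## II. Background solution and perturbations

We put $c=1$ and use the signature $(-+\dots+)$. Let $\mathcal K$ be a closed connected manifold of dimension $d\ge2$, with metric $\bar g_{AB}(y)$, volume $V$ and Ricci tensor $k\bar g_{AB}$, where $k\ne0$. A sphere of radius $a$ has $k=(d-1)/a^2$. The background is the product of Minkowski space and $\mathcal K$. Indices $\mu,\nu$ are external, $A,B$ are internal, and $M,N,P,Q$ take all values. We write $\Box=\partial^\mu\partial_\mu$ and $r=|\mathbf x|$.

The background matter of [1,7] is
$$T_{MN}=-\varepsilon g_{MN}+(1+\omega)\varepsilon\,\Pi_{MN}. \tag{1}$$
Here $\Pi$ is the orthogonal projector onto a field of spacelike $d$-planes, which are tangent to $\mathcal K$ in the background. With an additional source $\hat T_{MN}$, the Einstein equations are
$$R_{MN}=\kappa(1+\omega)\varepsilon\,\Pi_{MN}+\kappa\frac{2\Lambda-c_1\varepsilon}{d+2}\,g_{MN}+\kappa S_{MN},\qquad S_{MN}=\hat T_{MN}-\frac{\hat T g_{MN}}{d+2}. \tag{2}$$
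We use the constants $\kappa=8\pi GV$ and
$$c_1=d-2+d\omega,\qquad c_2=\frac{2k(2+\omega)}{d+2},\qquad m_0^2=\frac{2kc_1}{d+2}=dc_2-2k. \tag{3}$$
The background solves (2) when $\kappa(1+\omega)\bar\varepsilon=k$ and $2\Lambda=c_1\bar\varepsilon$. The quantity $m_0$ is the radion mass of [7].

Let the source have only external components $\hat T_{\mu\nu}(x,y)$, with $\partial^\mu\hat T_{\mu\nu}=0$ and trace $\tau$. Dust at rest has $\hat T_{00}=\rho(\mathbf x,y)$ and $\tau=-\rho$. We expand in eigenfunctions, $\triangle_{\mathcal K}Y=-\lambda Y$. Such a source excites only perturbations built from $Y$ and its derivatives. A coordinate transformation brings these to the form
$$h_{\mu\nu}=H_{\mu\nu}(x)Y,\quad h_{\mu A}=0,\quad h_{AB}=2\psi(x)Y\bar g_{AB},\quad \delta\varepsilon=(1+\omega)\bar\varepsilon D(x)Y. \tag{4}$$

For $\lambda=0$, Appendix A gives $D=-d\psi$ and $(\Box-m_0^2)\psi=\kappa\tau/(d+2)$. The combination $H_{\mu\nu}+d\psi\,\eta_{\mu\nu}$ obeys the four-dimensional linearized Einstein equations. This is the smeared solution of [1,7].

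For $\lambda>0$, the planes $\Pi$ tilt by $\delta\Pi_{\mu A}=\partial_\mu\theta\,\nabla_AY$, where $D=-\lambda\theta-d\psi$. Put
$$H=H^\mu{}_\mu,\qquad Z=(d-1)\psi+k\theta,\qquad \Xi=\tfrac12H+(d-2)\psi. \tag{5}$$
Appendix A reduces the field equations to
$$(\Box-\lambda)H_{\mu\nu}=2\partial_\mu\partial_\nu(2k\theta+\Xi)+m_0^2D\eta_{\mu\nu}-2\kappa\Big(\hat T_{\mu\nu}-\frac{\tau\eta_{\mu\nu}}{d+2}\Big), \tag{6a}$$
$$\partial^\nu H_{\mu\nu}-\partial_\mu H=2\partial_\mu Z, \tag{6b}$$
$$(\Box-\lambda)\psi=\frac\lambda d\,\Xi-c_2D-2k\psi+\frac{\kappa\tau}{d+2}, \tag{6c}$$
$$\Box\theta=(d-2)\psi-\omega D-\Xi. \tag{6d}$$
In addition, $\Xi=0$ unless $Y$ is *conformal*, meaning $\nabla_A\nabla_BY\propto\bar g_{AB}$. By the Lichnerowicz-Obata theorem [12], every positive eigenvalue satisfies $\lambda\ge dk/(d-1)$. Equality holds exactly for the conformal functions, which are the $l=1$ harmonics of a round sphere. Thus $(d-1)\lambda\Xi/d=k\Xi$ in all cases, and (6c), (6d) give
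$$(\Box-\lambda)Z=-\tfrac32m_0^2D+\frac{d-1}{d+2}\,\kappa\tau. \tag{7}$$

If $Y$ is not conformal, (6c) and (6d) become
$$(\Box-\lambda-m_0^2)\psi-c_2\lambda\theta=\frac{\kappa\tau}{d+2},\qquad(\Box-\omega\lambda)\theta-c_1\psi=0. \tag{8}$$
The squared masses $m_\pm^2$ are the roots of the determinant
$$\mathcal P(s)=(s-\lambda-m_0^2)(s-\omega\lambda)-(2+\omega)m_0^2\lambda. \tag{9}$$
Solving (8), we find
$$Z=\frac{d-1}{d+2}\,\frac{\Box-s_0}{\mathcal P(\Box)}\,\kappa\tau,\qquad s_0=\omega\lambda-\frac{kc_1}{d-1}. \tag{10}$$
Direct substitution gives two useful values:
$$\mathcal P(0)=\lambda(\omega\lambda-2m_0^2),\qquad \mathcal P(s_0)=-\frac{3c_1m_0^2}{2(d-1)}\Big(\lambda-\frac{dk}{d-1}\Big). \tag{11}$$

If $Y$ is conformal, the form (4) is preserved by the vector $\zeta_A=\xi\nabla_AY$, $\zeta_\mu=-Y\partial_\mu\xi$. This vector shifts $\theta$ by $\xi$, and we use it to set $\theta=0$. Then $D=-dZ/(d-1)$, and (6d) gives $\Xi=c_1\psi$. Equation (7) now closes, with the single mass
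$$m_+^2=\lambda+\frac{3d\,m_0^2}{2(d-1)}.$$
This agrees with (10), where the factor $\Box-s_0$ cancels.

In both cases the remaining equations are solved by
$$H_{\mu\nu}=t_{\mu\nu}-\tfrac23Z\eta_{\mu\nu}+\partial_\mu\partial_\nu W,\qquad \lambda W=\tfrac23(d+2)\psi-\tfrac43k\theta-t^\mu{}_\mu. \tag{12}$$
Here $t_{\mu\nu}$ is the retarded, or static decaying, solution of $(\Box-\lambda)t_{\mu\nu}=-2\kappa(\hat T_{\mu\nu}-\frac13\tau\eta_{\mu\nu})$. Appendix A verifies (12).

For a static source we write $h_{00}=-2\Phi$ and $h_{ij}=-2\Psi\delta_{ij}$ plus a term $\partial_i\partial_j(\dots)$. The last term is a coordinate effect on each slice $y=\mathrm{const}$, so $\gamma$ is the limit of $\Psi/\Phi$ at large $r$. Let $\mathcal Y_\lambda=V\sum Y(y)Y(y')$, summed over an orthonormal basis of the eigenspace. Let $\lambda_*$ be the smallest positive eigenvalue whose eigenfunctions are not conformal.

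**Theorem 1.** *Suppose that*
$$0<2m_0^2<\omega\lambda_*. \tag{13}$$
*Then $k>0$ and $\omega>0$. A point mass $M$ at $(\mathbf 0,y')$, with $\varphi_N=-GM/r$, produces the potentials*
$$\begin{aligned}
\frac{\Phi}{\varphi_N}&=1+\frac{d\,e^{-m_0r}}{d+2}+\sum_{\lambda>0}\mathcal Y_\lambda\Big(\tfrac43e^{-\sqrt\lambda\, r}+\alpha_+e^{-m_+r}+\alpha_-e^{-m_-r}\Big),\\
\frac{\Psi}{\varphi_N}&=1-\frac{d\,e^{-m_0r}}{d+2}+\sum_{\lambda>0}\mathcal Y_\lambda\Big(\tfrac23e^{-\sqrt\lambda\, r}-\alpha_+e^{-m_+r}-\alpha_-e^{-m_-r}\Big),
\end{aligned} \tag{14}$$
*where*
$$\alpha_\pm=\frac{2(d-1)}{3(d+2)}\,\frac{|m_\pm^2-s_0|}{m_+^2-m_-^2}. \tag{15}$$
*The $\alpha_-$ term is absent for conformal $Y$. All masses that occur are positive, so $\gamma=1$ for any compact distribution of dust.*

*Conversely, if $m_0^2<0$ or $\omega\lambda_*<2m_0^2$, the background has an exponentially growing perturbation.*

*Proof.* Condition (13) gives $\omega>0$, hence $c_1>0$, hence $k>0$. For nonconformal $Y$, (11) gives $\mathcal P(s_0)<0$, so the roots are real and $m_-^2<s_0<m_+^2$. Their sum is positive, and so is their product $\mathcal P(0)$. Hence both roots are positive.

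We expand (10) in partial fractions and insert it into (12). The operator $(\triangle_3-m^2)^{-1}$ turns the $\lambda$-component of $\kappa\rho$ into $2\varphi_N\mathcal Y_\lambda e^{-mr}$. This gives (14) and (15). The series converge for $r>0$, because $m_\pm^2$ grow linearly with $\lambda$ and $\mathcal Y_\lambda$ grows at most polynomially.

If $m_0^2<0$, the homogeneous mode grows. If $\omega\lambda_*<2m_0^2$, then $\mathcal P(0)<0$ and $\mathcal P$ has a negative root. Equations (8) and (12) then have a source-free solution proportional to $e^{|m_-|t}$. It is not a coordinate effect, since (4) fixes the gauge completely for nonconformal $Y$. ∎

*Localized masses are allowed.* Apply to (4) the transformation $\zeta_\mu=Y\partial_\mu\theta$, $\zeta_A=-\theta\nabla_AY$. It removes the tilt and keeps $h_{\mu A}=0$. The matter tensor then has exactly the block-diagonal form assumed in [7], although the dust is not smeared. The argument of [7] fails at its Eq. (15), which takes each block of the metric perturbation to be conformal to the background. This omits the terms $\partial_i\partial_j(\dots)$ and $\nabla_A\nabla_B(\dots)$.

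*Radion stability is not sufficient.* The condition used in [4,7] is $m_0^2>0$, which for spheres reads $\omega>2/d-1$. On $S^d$ we have $\lambda_*=2(d+1)/a^2$, so (13) becomes
$$\omega>0,\qquad(2+5d-d^2)\,\omega>2(d-1)(d-2). \tag{16}$$
The thresholds for $d=2,3,4,5$ are $\omega>0,\ \frac12,\ 2,\ 12$. For $d\ge6$ there is no solution. No negatively curved internal space satisfies (13) either. At $\omega=1$ we recover the known restriction to $d\le3$ [9]. The derivation uses only $\delta p=\omega\,\delta\varepsilon$ for the internal pressure, so it also covers nonlinear equations of state, with $\omega$ the squared sound speed.

*The two-sphere.* Here $m_0^2=\omega/a^2$ and $\lambda=l(l+1)/a^2$. The $l=1$ scalar has $m_+^2=(2+3\omega)/a^2$. In units $a=1$ and for $\lambda\ge6$,
$$\mathcal P(\omega)=\omega\lambda(\lambda-3-\omega)>0\quad(\omega\le2),\qquad \mathcal P(2)\ge2\lambda(\lambda-5)>0\quad(\omega\ge2).$$
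In each case the point lies to the left of the vertex of $\mathcal P$. The smallest mass in (14) is therefore
$$m_*=\sqrt{\min(\omega,2)}/a. \tag{17}$$

For two bodies at the same point of the sphere, $\mathcal Y_\lambda=2l+1$ and every term of $\Phi/\varphi_N$ is positive. Hence
$$\Phi/\varphi_N\ge1+\tfrac12e^{-\sqrt\omega\,r/a}+4e^{-\sqrt2\,r/a}. \tag{18}$$
Torsion balances restrict Yukawa terms of unit strength to ranges below $38.6\ \mu$m [13]. For such bodies this suggests $a\lesssim55\ \mu$m for every $\omega$, whereas the bound of [1] disappears as $\omega\to\infty$. The number is an estimate, since the published fit uses a single Yukawa term.

## III. Far field of exact solutions

From now on $\mathcal K=S^2$ and $\omega>0$. All fields are stationary and invariant under the group $O(2)$ of rotations about the polar axis and reflections of the azimuth $\phi$. This is the symmetry of masses that are smeared or placed at the poles.

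Beyond the linear order the fluid needs a covariant description. We use a closed two-form $F$, odd under the reflections, with Lagrangian $-\varepsilon$, where
$$\varepsilon=\bar\varepsilon\,n^{1+\omega},\qquad n^2=\tfrac12F_{MN}F^{MN},\qquad F=\bar F+\mathrm d(\iota_v\bar F).$$
Here $\bar F$ is the area form of the sphere. The invariant internal vector field $v$ is the displacement of the fluid. By symmetry $F=\mathrm d\mathcal A\wedge\mathrm d\phi$ for a function $\mathcal A$, so $F_{MP}F_N{}^P=n^2\Pi_{MN}$. The stress tensor is then exactly (1), and $\omega=1$ is Maxwell theory. The field equation is $J=0$, where
$$J^P=\nabla_M(n^{\omega-1}F^{MP}),\qquad \kappa\nabla^MT_{MN}=kF_{NP}J^P. \tag{19}$$
The vector $J$ points along $\partial_\phi$. In the linear theory $v_A=\theta\nabla_AY$.

Put $u=(h,v)$, with $h=g-\bar g$. Let $E(u)$ be the pair consisting of the source-free expression (2), left side minus right side, and $\bar F_{AP}J^P$. Following DeTurck [14], we add gauge terms:
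$$C_N=\bar\nabla^Mh_{MN}-\tfrac12\bar\nabla_Nh^M{}_M-2kv_N, \tag{20}$$
$$\mathcal R(u)=E(u)-\big(\nabla_{(M}C_{N)},\ \bar F_{AP}F^{PQ}C_Q\big). \tag{21}$$
Suppose that $\mathcal R(u)=\kappa(S,0)$ with a conserved source. The Bianchi identity and (19) then give
$$\nabla^M\nabla_MC_N+(R_{NP}-2kn^2\Pi_{NP})C^P=0. \tag{22}$$

The linearization of the operator in (22) is $Q=\bar\nabla^2-k\bar\Pi$. It equals $\triangle_3-\lambda$ on both $\zeta_\mu Y$ and $\zeta\nabla_AY$. The same operator gives the gauge variation of (20):
$$C(2\bar\nabla_{(M}\zeta_{N)},\zeta^A)=Q\zeta.$$
The flux-dependent terms in (20) and (21) are chosen for this purpose. Without them the $l=1$ gauge mode would be massless.

We split $u=u_0+u_1$. The part $u_0$ is the average of $h_{\mu\nu}$ over the sphere, and $u_1=Pu$ is the rest. The field $u_0$ describes a product metric $g^{(4)}+\bar g_{S^2}$ with $F=\bar F$. For such a field $E(u_0)=\mathrm{Ric}(g^{(4)})$, as in [6]. Therefore
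$$PE(u_0)=0,\qquad P\mathcal R(u_0)=0. \tag{23}$$

Let $L$ be the linearization of $\mathcal R$ at $u=0$, and put $L_1=PLP$. Let $B(\mathbf x)$ be the unit ball about $\mathbf x$. We denote by $H^s_m$ the space of fields for which $e^{m|\mathbf x|}\|u\|_{H^s(B(\mathbf x)\times S^2)}$ tends to zero at infinity, with the supremum as the norm. In five spatial dimensions, $H^4$ is locally an algebra and $H^6\subset C^3$.

**Lemma.** *For $0\le m<m_*$ and every integer $s\ge2$, the operator $L_1:PH^s_m\to PH^{s-2}_m$ is an isomorphism. So is $Q:H^s_m\to H^{s-2}_m$ on vector fields with no $l=0$ part.*

The proof is in Appendix B.

**Theorem 2.** *Let $u$ be a smooth, stationary, $O(2)$-invariant solution of $E(u)=0$ outside a compact spatial region. Suppose that $u$ and each of its derivatives tend to zero uniformly as $r\to\infty$. Then, for every $m<m_*$, there are coordinates near infinity in which*
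$$g=g^{(4)}(\mathbf x)+\bar g_{S^2}+O(e^{-mr}),\qquad F=\bar F+O(e^{-mr}),\qquad \mathrm{Ric}(g^{(4)})=O(e^{-mr}), \tag{24}$$
*with $g^{(4)}\to\eta$. If $u$ is also static and spherically symmetric in the external space, there are coordinates and a constant $M$ such that*
$$ds^2=-\Big(1-\frac{2GM}r\Big)dt^2+\frac{dr^2}{1-2GM/r}+r^2d\Omega^2+ds^2_{S^2}+O(e^{-mr}). \tag{25}$$
*The first derivatives of the remainders obey the same bounds.*

The theorem assumes no rate of decay, and nothing about the size or structure of the central body.

*Proof. Step 1: the gauge.* Multiply $u$ by a radial cutoff that vanishes for $r<R$ and equals 1 for $r>R+1$. The result $\tilde u$ tends to zero in every $C^j$ norm as $R\to\infty$.

For small $\zeta\in H^7_0$ with no $l=0$ part, let $\varphi_t=\exp(t\zeta)$ be the background exponential map. Pull back the metric and the flux of $\tilde u$ by $\varphi_1$, and call the result $\tilde u^\zeta$. By the homotopy formula, its displacement $v'$ is given by
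$$\iota_{v'}\bar F=\varphi_1^*(\iota_{\tilde v}\bar F)+\int_0^1\varphi_t^*(\iota_{\dot\varphi_t}\bar F)\,dt.$$
The right side is proportional to $\mathrm d\phi$ by symmetry, so $v'$ is well defined.

Since $\tilde u$ is smooth, $\zeta\mapsto\tilde u^\zeta$ is a $C^1$ map from $H^7_0$ to $H^6_0$. For large $R$ and small $\zeta$, the derivative of $C(\tilde u^\zeta)$ is close to $Q$. The Lemma and the contraction principle give a $\zeta$ for which $C(\tilde u^\zeta)$ has only an $l=0$ part.

Rename $\tilde u^\zeta$ as $u$. It is as small in $H^6_0$ as we wish. It satisfies $E(u)=j$, with $j$ of compact support.

*Step 2: exponential decay.* Now $C$ is an external one-form independent of $y$. The projection $P$ therefore annihilates the gauge terms in $Lu$. Together with (23), this gives $L_1u_1=PE'(0)u_1$. Subtracting $PE(u_0)=0$ from $PE(u)=Pj$, we obtain
$$(L_1+\mathcal B)u_1=Pj,\qquad \mathcal B=P\int_0^1\big[E'(u_0+tu_1)-E'(0)\big]dt. \tag{26}$$

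Regard $\mathcal B$ as a fixed linear operator. Apart from the factor $P$, it is a second-order differential operator with coefficients small in $H^4_0$. Its norm is therefore small both from $H^6_0$ to $H^4_0$ and from $H^6_m$ to $H^4_m$. By the Lemma, (26) has exactly one solution in $PH^6_0$ and exactly one in $PH^6_m$. The second space is contained in the first, so $u_1\in H^6_m$.

It follows that $\mathrm{Ric}(g^{(4)})=j-[E(u)-E(u_0)]$ lies in $H^4_m$. This proves (24).

*Step 3: spherical symmetry.* Steps 1 and 2 preserve rotations and time reflection. Thus
$$g^{(4)}=-\mathcal N^2dt^2+d\ell^2+\varrho^2d\Omega^2,$$
where $\mathcal N$, $d\ell/dr$ and $\varrho/r$ tend to 1, and $\dot\varrho=d\varrho/d\ell=O(r)$. In terms of the orthonormal components of the Einstein tensor of $g^{(4)}$,
$$\frac{d}{d\ell}\big[\varrho(1-\dot\varrho^2)\big]=\varrho^2\dot\varrho\,G_{\hat0\hat0},\qquad \frac d{d\varrho}\ln\frac{\mathcal N}{\dot\varrho}=\frac{\varrho\,(G_{\hat0\hat0}+G_{\hat1\hat1})}{2\dot\varrho^2}.$$

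The first identity and (24) give $\varrho(1-\dot\varrho^2)=2GM+O(r^3e^{-mr})$ for some constant $M$. Hence $\dot\varrho\to1$, and $\varrho$ is a valid radial coordinate. The second identity then gives $\mathcal N/\dot\varrho=1+O(re^{-mr})$. Starting from a slightly larger $m$ absorbs the powers of $r$ and the change from $r$ to $\varrho$. This proves (25). ∎

The remainder in (25) contributes to no order of the expansion in $1/r$. Thus $\beta=\gamma=1$, and every higher coefficient agrees with General Relativity. Without spherical symmetry, for example for a rotating body, (24) shows that the four-dimensional vacuum equations hold to all orders in $1/r$.

## IV. Exact localized stars

We now show that a localized source can be made of ordinary matter. Take a static perfect fluid with energy density $e$ and the same pressure $p$ in all five spatial directions. Its equation of state is given parametrically by
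$$e+p=\sigma\rho_bf(z),\qquad p=\sigma^2\rho_b\int_1^zf(z')\,dz',\qquad \rho_b=\frac4{3\kappa b^2}. \tag{27}$$
The length $b$ sets the radius of the star, and $\sigma$ is the depth of its surface potential.

The function $f$ is smooth and nondecreasing, and it vanishes exactly for $z\le1$. We take it sufficiently close to $(z-1)_+^2$ in $C^1$ on a large bounded interval. An example is $f=(z-1)^2e^{-\epsilon/(z-1)}$ for $z>1$, with $\epsilon$ small. The star is thus a polytrope of index two, smoothed at its surface.

**Theorem 3.** *Let $\omega>0$ and $0<m<m_*$. For every sufficiently small $b>0$, and then every sufficiently small $\sigma>0$, the full field equations with the fluid (27) have a static, $O(3)\times O(2)$-invariant $C^3$ solution on $\mathbb R\times\mathbb R^3\times S^2$. The fluid lies within a distance $O(b)$ of the point ($\mathbf x=0$, north pole) and has $0\le p\le O(\sigma)e$. The far field is (25), with*
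$$M=(1+O(\sigma))\int e\,dV>0.$$

The proof continues a Newtonian body to a relativistic one by the implicit function theorem, as was done in four dimensions in [15].

*Proof. Step 1: the linear operator.* We work with fields that have the stated symmetries. Let $W^s_\delta$ be the space on $\mathbb R^3$ with norm $\sum_{j\le s}\|(1+r)^{j-\delta-3/2}\partial^ju\|_{L^2}$. The operator $\triangle_3:W^s_{-1/2}\to W^{s-2}_{-5/2}$ is an isomorphism [16]. Define
$$\mathcal X=W^6_{-1/2}\oplus PH^6_{m'},\qquad \mathcal X'=W^4_{-5/2}\oplus PH^4_{m'},\qquad m<m'<m_*,$$
where the first summands contain the parts $u_0$.

The map $\mathcal R:\mathcal X\to\mathcal X'$ is smooth near zero. Indeed, $\mathcal R(u_0)$ is a four-dimensional expression whose terms have the form $\partial^2h$ or $\partial h\,\partial h$, with coefficients smooth in $h$. The difference $\mathcal R(u)-\mathcal R(u_0)=\int_0^1\mathcal R'(u_0+tu_1)u_1\,dt$ lies in $H^4_{m'}$.

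By (23), $L$ is triangular, with diagonal blocks $-\frac12\triangle_3$ and $L_1$. Hence $L$ is an isomorphism from $\mathcal X$ to $\mathcal X'$.

*Step 2: the reduced equations.* Put $z=-(2\sigma)^{-1}\ln(-g_{00})$. Then (27) gives $\nabla p=-(e+p)\nabla\ln\sqrt{-g_{00}}$, which is the equation of hydrostatic equilibrium.

Multiply the fluid tensor by the cutoff $\chi$ of Appendix C and write $u=\sigma\hat u$. We solve
$$\sigma^{-1}\mathcal R(\sigma\hat u)=\kappa\sigma^{-1}(\chi S,0). \tag{28}$$
Both sides are smooth in $(\sigma,\hat u)$, including at $\sigma=0$. At that value (28) reads
$$L\hat u=\kappa(S[\hat\rho],0),\qquad\hat\rho=\rho_b\chi f(z),\qquad z=\tfrac12\hat h_{00}, \tag{29}$$
where $S[\hat\rho]$ is the source term of dust with density $\hat\rho$.

Appendix C gives a solution of (29) with $\hat\rho\not\equiv0$ and an injective linearization. This linearization is $L$ plus a compact operator, so it is invertible. The implicit function theorem now solves (28) for small $\sigma$.

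Appendix C also gives $z<1$ wherever $\chi$ varies, and this persists for small $\sigma$. The cutoff therefore does not affect the conservation of the fluid tensor.

*Step 3: the gauge terms vanish.* Equation (22) now holds, and $C$ and $\nabla C$ are square integrable. Contract (22) with $C^N$ and integrate over a time slice with the measure $\sqrt{-g}$.

Since $C$ is static and $C_0=0$, we have $\nabla_MC_N\nabla^MC^N\ge|\nabla|C||^2$. The decay of the fields in $\mathcal X$ gives
$$2kn^2\Pi-\mathrm{Ric}=k\Pi+O\big(\sigma(1+r)^{-2}\big).$$
The tensor $\Pi$ is nonnegative, so
$$\int|\nabla|C||^2\le O(\sigma)\int\frac{|C|^2}{(1+r)^2}\le O(\sigma)\int|\nabla|C||^2.$$
The last step is Hardy's inequality on $\mathbb R^3$. Hence $C=0$ for small $\sigma$, and the original equations hold.

*Step 4: the far field.* By construction $u_1\in H^6_{m'}$. This gives (24), and Step 3 of Theorem 2 gives (25).

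To find $M$, integrate the static identity $\triangle\sqrt{-g_{00}}=\sqrt{-g_{00}}\,R_{\hat0\hat0}$ over a time slice and use (2):
$$\tfrac12\kappa M=\sigma\int\big(\tfrac12m_0^2\hat D+\tfrac34\kappa\hat\rho\big)dV+O(\sigma^2).$$
Here $\hat D$ is the density perturbation of the solution of (29). Its average over the sphere is $-2\hat\psi$, where $(\triangle_3-m_0^2)\hat\psi$ equals the average of $-\kappa\hat\rho/4$. Therefore $\int\frac12m_0^2\hat D=-\frac14\kappa\int\hat\rho$, and $M=\sigma\int\hat\rho\,dV+O(\sigma^2)$. ∎

## V. Conclusion and discussion

The agreement with General Relativity found in [1] depends neither on smearing nor on the linear approximation. At linear order, (14) gives the field of any dust distribution, and the result of [1] is its average over the sphere. In the exact theory, the far field is Einsteinian up to exponentially small terms. This fixes $\beta$, which a first-order calculation cannot reach, together with all higher coefficients. Theorem 3 shows that such fields are produced by regular bodies that have no tension and are not smeared.

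The inhomogeneous modes also change two earlier conclusions. For $\omega>2$ the longest Yukawa range is $a/\sqrt2$ rather than $a/\sqrt\omega$. In higher dimensions, the radion condition must be replaced by (13).

The results have the following limits. Theorem 1 concerns the modes that dust excites, and other tensor modes on a general $\mathcal K$ may impose further stability conditions. Theorems 2 and 3 use the two-form description of the fluid and the $O(2)$ symmetry. That symmetry excludes the massless gauge fields, which could produce power-law corrections. The constants in the nonlinear remainders are not computed, and the dynamical stability of the stars is not addressed.

## Appendix A: Linearized Ricci tensor and relations between the perturbations

For the metric (4),
$$\begin{aligned}
\delta R_{\mu\nu}&=\big[\delta R^{(4)}_{\mu\nu}(H)+\tfrac12\lambda H_{\mu\nu}-d\,\partial_\mu\partial_\nu\psi\big]Y,\\
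\delta R_{\mu A}&=\big[\tfrac12(\partial^\nu H_{\mu\nu}-\partial_\mu H)-(d-1)\partial_\mu\psi\big]\nabla_AY,\\
\delta R_{AB}&=-(\Box-\lambda)\psi\,Y\bar g_{AB}-\Xi\,\nabla_A\nabla_BY.
\end{aligned} \tag{A1}$$
Here $2\delta R^{(4)}_{\mu\nu}=2\partial_{(\mu}\partial^\rho H_{\nu)\rho}-\Box H_{\mu\nu}-\partial_\mu\partial_\nu H$. The variation of the right side of (2) is
$$k\,\delta\Pi_{MN}+\big[k(1+\omega)\bar\Pi_{MN}-\tfrac12m_0^2\bar g_{MN}\big]DY+\kappa S_{MN}. \tag{A2}$$

Because $\Pi$ is a projector, $\delta\Pi_{\mu\nu}=0$ and $\delta\Pi_{AB}=h_{AB}$. The mixed part has the form $\delta\Pi_{\mu A}=w_\mu\nabla_AY$. The Bianchi identity implies conservation of (1), whose external and internal components are
$$\partial_\mu(D+d\psi)=-\lambda w_\mu,\qquad \big(\partial^\mu w_\mu+\omega D+\tfrac12H\big)\nabla_AY=0.$$

For $\lambda=0$ and decaying fields, the first relation gives $D=-d\psi$. The $AB$ equation is then the radion equation. Substituting it into the $\mu\nu$ equation gives the four-dimensional Einstein equations for $H_{\mu\nu}+d\psi\,\eta_{\mu\nu}$.

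For $\lambda>0$, the first relation gives $w_\mu=\partial_\mu\theta$ with $\theta=-(D+d\psi)/\lambda$. The second is (6d). The $\mu A$ equation is (6b). The traceless part of the $AB$ equation gives $\Xi=0$ for nonconformal $Y$, and its trace is (6c). Finally, (6b) implies
$$\delta R^{(4)}_{\mu\nu}=-\tfrac12\Box H_{\mu\nu}+\partial_\mu\partial_\nu\big(2Z+\tfrac12H\big),$$
which turns the $\mu\nu$ equation into (6a).

It remains to verify (12). Conservation of the source gives $\partial^\nu t_{\mu\nu}=\partial_\mu t^\nu{}_\nu$, so (6b) holds. Next, use (6c), (6d) and $(\Box-\lambda)t^\mu{}_\mu=\frac23\kappa\tau$:
$$\lambda(\Box-\lambda)W=-\tfrac83k(D+d\psi)+\tfrac43k\lambda\theta+\Big[\frac{2(d+2)\lambda}{3d}+\frac{4k}3\Big]\Xi=\lambda(4k\theta+2\Xi).$$
Together with (7), this gives (6a). The trace of (12) is
$$H=t^\mu{}_\mu-\tfrac83Z+\lambda W+4k\theta+2\Xi=2\Xi-2(d-2)\psi,$$
in agreement with (5).

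## Appendix B: Inversion of the reduced operator

On $S^2$, every $O(2)$-invariant scalar, vector and symmetric tensor is built from the zonal harmonics $Y_l$ and their derivatives. On fields proportional to $e^{i\mathbf q\cdot\mathbf x}$, the operator $L_1$ therefore splits into finite matrices $L_1(\mathbf q,l)$, which are polynomial in $\mathbf q$.

Fix $m'$ with $m<m'<m_*$. Let $\mathbf q=\mathbf q'+i\mathbf q''$ with $|\mathbf q''|\le m'$, and put $s_q=-\mathbf q\cdot\mathbf q$. If $s_q$ is real, then $s_q\le m'^2$. By (17), $s_q$ differs from every squared mass in (14).

*Each matrix is invertible.* The $l=0$ block acts only on $\psi$ and equals $-(s_q-m_0^2)$, which is nonzero.

Let $l\ge1$ and $Lu=0$. The linearization of (22) gives $(s_q-\lambda)C=0$, so $C=0$. Thus $u$ solves the source-free equations of Section II. Bring it to the gauge used there, by a vector proportional to $e^{i\mathbf q\cdot\mathbf x}$.

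For $l\ge2$, Eq. (8) and $\mathcal P(s_q)\ne0$ give $\psi=\theta=0$. For $l=1$, Eq. (7) gives $Z=0$, so $\psi=\theta=\Xi=0$. In both cases (6a) gives $H_{\mu\nu}=0$.

The original $u$ was therefore generated by a gauge vector $\zeta$. Then $0=C=(s_q-\lambda)\zeta$, so $u=0$.

*The inverses are uniformly bounded.* The second-order part of $L$ is $-\frac12(\triangle_3+\triangle_{S^2})h$ in the metric equation. In the fluid equation it is $\triangle_3v_A+\omega\nabla_A\nabla^Bv_B$. Hence, in the $L^2(S^2)$ operator norm,
$$L_1(\mathbf q,l)=\mathrm{diag}\big(-\tfrac12(s_q-\lambda),\ s_q-\omega\lambda\big)+O\big(1+|\mathbf q'|+\sqrt\lambda\big).$$
Since $\omega>0$, the diagonal part dominates when $|\mathbf q'|^2+\lambda$ is large. The remaining values of $(\mathbf q,l)$ form a compact set, on which the matrices are invertible. Consequently
$$\|L_1(\mathbf q,l)^{-1}\|\le\frac{\mathrm{const}}{1+|\mathbf q'|^2+\lambda}. \tag{B1}$$

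*Spatial decay.* By Plancherel's theorem and (B1), $L_1^{-1}$ maps $H^{s-2}$ to $H^s$ with the weight $e^{\mathbf q''\cdot\mathbf x}$, uniformly for $|\mathbf q''|\le m'$. These inverses agree on compactly supported data, because the inverse matrices are holomorphic in $\mathbf q$.

Let $j$ be supported in $B(\mathbf x')\times S^2$. Choosing $\mathbf q''$ of length $m'$ along $\mathbf x-\mathbf x'$ gives
$$\|L_1^{-1}j\|_{H^s(B(\mathbf x)\times S^2)}\le\mathrm{const}\cdot e^{-m'|\mathbf x-\mathbf x'|}\,\|j\|_{H^{s-2}}.$$
Summing over a partition of unity shows that $L_1^{-1}$ is bounded from $H^{s-2}_m$ to $H^s_m$. Compactly supported fields are dense in these spaces, so it is a two-sided inverse. The same argument applies to $Q$, whose blocks are $s_q-\lambda$ with $\lambda\ge2/a^2$. This proves the Lemma.

## Appendix C: The Newtonian star

*The flat model.* The problem $-\triangle w=w^2$ in a ball of $\mathbb R^5$, with $w=0$ on the boundary, has a positive, radial, decreasing solution. This holds because the exponent 2 is below the critical value $7/3$ [17].

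Extend $w$ outside the ball as a radial harmonic function, matching first derivatives. Use the scaling $w\to t^2w(tX)$ to make $w\to-1$ at infinity. Then $z_*=1+w$ solves $-\triangle z_*=(z_*-1)_+^2$. Outside the ball, whose radius we call $R_0$, we have $z_*=(R_0/|X|)^3$.

We claim that $-\triangle\xi=2w_+\xi$ has no nonzero decaying solution invariant under $O(3)\times O(2)$. Put $\varrho=|X|$ and expand $\xi$ in harmonics of degree $j$ on $S^4$.

- Odd degrees are excluded, because the group contains $X\to-X$.
- For $j=0$, the regular solution is proportional to $\varrho w'+2w$. This tends to $-2$, so it does not decay.
- For $j\ge2$, we use the fact that $w'<0$ solves the $j=1$ radial equation. Multiplying the equation for $\xi_j$ by $\xi_j$ and integrating gives
$$\int_0^\infty w'^2\big[(\xi_j/w')'\big]^2\varrho^4d\varrho+\big[j(j+3)-4\big]\int_0^\infty\xi_j^2\varrho^2d\varrho=0,$$
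so $\xi_j=0$.

*The compactified model.* Let $bX$ be normal coordinates on $\mathbb R^3\times S^2$ about the centre of the star, and let $\mathbb B=\{|X|\le3R_0\}$. Choose a smooth radial cutoff $\chi$, supported inside $\mathbb B$ and equal to 1 for $|X|\le2R_0$.

For an invariant function $\xi\in C(\mathbb B)$, solve $L\hat u=\kappa(S[\hat\rho],0)$ with $\hat\rho=\rho_b\xi$. Let $K_b\xi$ be the restriction of $z=\frac12\hat h_{00}$ to $\mathbb B$. The $00$ equation is
$$-(\triangle_3+\triangle_{S^2})z=\tfrac34\kappa\hat\rho+\tfrac12m_0^2\hat D,\qquad \hat D=\bar\nabla^A\hat v_A-\tfrac12\hat h^A{}_A. \tag{C1}$$

We have $\|\hat\rho\|_{L^2}=O(b^{1/2})\|\xi\|_\infty$. By the Lemma with $s=2$, the norm of $\hat D$ in $H^1_m$ is of the same order. Its contribution to $z$ is then $O(b^{1/2})\|\xi\|_\infty$ in $H^3_{\rm loc}\subset C^0$.

At small distance $\delta$, the Green function of (C1) is $(8\pi^2\delta^3)^{-1}+O(\delta^{-2})$. Since $\frac34\kappa\rho_b=b^{-2}$, we conclude that
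$$\|K_b-K_0\|=O(b^{1/2})\quad\text{on }C(\mathbb B),$$
where $K_0$ is the Newtonian potential operator of $\mathbb R^5$.

Equation (29) is equivalent to
$$z=K_b\big(\chi f(z)\big). \tag{C2}$$
For $b=0$ and $f=(z-1)_+^2$, this equation has the solution $z_*$. Its linearization there is the identity minus a compact operator. It is injective by the claim above, and hence invertible.

The contraction principle therefore solves (C2) near $z_*$ for all small $b$ and all $f$ that are $C^1$-close to $(z-1)_+^2$. The linearization remains invertible. Since $z_*(0)>1$, the density is not identically zero. Since $z_*\le1/8$ for $|X|\ge2R_0$, we have $z<1$ wherever $\chi$ varies.

Each application of $L^{-1}$ gains two Sobolev derivatives, and $f$ is smooth. Repeating this step shows that the density is smooth and that $\hat u\in\mathcal X$.

Finally, consider a solution of the linearization of (29). Its $00$ component solves the linearization of (C2), so it vanishes on $\mathbb B$. The solution then lies in the kernel of $L$, and so it is zero.
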